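\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{problem}{Finiteness Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\RZ}{\operatorname{RZ}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\sB}{\mathcal B}
\newcommand{\sI}{\mathcal I}
\newcommand{\sM}{\mathcal M}
\newcommand{\sH}{\mathcal H}
\newcommand{\bH}{\mathbf H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
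\newcommand{\F}{\mathbb F}

\begin{document}

\title{Frobenius nilpotence and cdh cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resolution of singularities in characteristic $p$ would imply that the structure sheaf of a proper variety has finite dimensional cohomology in the cdh topology and on the Riemann--Zariski space. We prove this up to a fixed power of Frobenius, for every $p$, in every dimension and with no hypothesis on the singularities. For any separated scheme of finite type over a perfect field, we show that one power of Frobenius annihilates the kernel and the cokernel of the map from Zariski to cdh cohomology. This gives a uniform Frobenius exponent in a Brian\c con--Skoda theorem. We do not prove that the kernel of Frobenius is finite dimensional in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a variety over a perfect field $k$ of characteristic $p>0$. There are two substitutes for the coherent cohomology of a resolution of $X$ whose definitions do not require one. The first is the cohomology $H^i(\RZ(X),\sO)$ of the Riemann--Zariski space, which is the direct limit of $H^i(Y,\sO_Y)$ over all modifications $Y\to X$. The second is the cdh cohomology $H^i_{\cdh}(X,\sO)$, which in characteristic $0$ computes the degree zero part of the Du Bois complex; see \cite{Geisser}, \cite{HK} for its role in characteristic $p$. For proper $X$, the \emph{finiteness problem} asks whether these vector spaces are finite dimensional. For surfaces, a statement of this kind is the starting point of Lipman's desingularization \cite{Lipman}, and for threefolds one has the resolution theorem of Cossart and Piltant \cite{CP}.

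In higher dimensions, Chatzistamatiou and R\"ulling \cite{CR} showed that $H^i(Y,\sO_Y)$ is a birational invariant of smooth proper varieties, but this does not control the singular modifications. Merici, R\"ulling and Saito \cite{MRS} avoid resolution in their construction of birationally invariant lattices in coherent cohomology over non-archimedean fields. The closest result to ours is the theorem of Gabber and Bhatt--Scholze that the perfection of $\sO$ satisfies h-descent \cite[Theorem 3.3]{BST}, \cite[Theorem 4.1]{BS}. It implies that each class in the cokernel of $H^i(X,\sO)\to H^i_{\cdh}(X,\sO)$ is killed by some power of the Frobenius $F$. That power depends a priori on the cover on which the class is defined, and for the h-topology it is indeed unbounded. We show that for the cdh topology it is bounded.

\begin{theorem}\label{main}
Let $X$ be a separated scheme of finite type over a perfect field of characteristic $p$. There is an integer $e\geq 0$ such that the following hold for all $i$.
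\begin{itemize}
\item[(a)] The kernel and the cokernel of $H^i(X,\sO)\to H^i_{\cdh}(X,\sO)$ are annihilated by $F^e$. In particular, if $X$ is proper, then $F^eH^i_{\cdh}(X,\sO)$ is finite dimensional.
\item[(b)] If $X$ is proper and integral, then $F^eH^i(\RZ(X),\sO)$ is finite dimensional.
\end{itemize}
\end{theorem}

This is a partial solution of the finiteness problem. It reduces the problem to the finite dimensionality of the kernel of $F$ (Corollary \ref{fitting}), which we prove only for the Riemann--Zariski space in degrees at most $1$ (Proposition \ref{degreeone}).

The proof has two steps. For a smooth variety, both cohomologies agree with Zariski cohomology. We include a proof of this input by reduction to the affine line over a valuation ring, following the method of Bartenwerfer \cite{Bartenwerfer} and van der Put \cite{vdP} for polydiscs. The main step is to descend along a Galois alteration of de Jong \cite{deJong}. Its degree may be divisible by $p$, so a trace argument does not suffice. Instead, we show that for a group of order $p$ the square of Frobenius kills the higher group cohomology of the ideal of the fixed locus. It therefore acts nilpotently on the corresponding part of the Hochschild--Serre spectral sequence. This way of obtaining a uniform nilpotence exponent is used by Quillen \cite{Quillen} for equivariant cohomology and by Rosenschon and Sawant \cite[Section 3]{RS} for correspondences. The cohomology of the fixed locus, and then that of the quotient, is recovered as in classical Smith theory.

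\subsection*{Notation}
Throughout, $k$ is a perfect field of characteristic $p$ and all rings are commutative $\F_p$-algebras. A variety is an integral separated scheme of finite type over $k$. A modification of an integral scheme is a proper birational morphism to it from an integral scheme. Fields count as valuation rings. If $a$ is a function on a scheme $S$, we write $S/a$ for its zero scheme.

\section{Frobenius modules, valuations and the finiteness problem}

In this section we fix terminology and recall the properties of the two cohomology theories that we need.

Let $A$ be a noetherian ring. An \emph{$F$-module} is an $A$-module $M$ with an additive map $F$ such that $F(am)=a^pF(m)$. We call $M$ \emph{nilpotent} if $F^eM=0$ for some $e$, and \emph{bounded} if $F^eM$ is contained in a finitely generated submodule for some $e$. Finitely generated $F$-modules and nilpotent $F$-modules are bounded.

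\begin{lemma}\label{serre}
Bounded $F$-modules are closed under submodules, quotients and extensions, and so are nilpotent ones. A bounded $F$-module in which every element is killed by a power of $F$ is nilpotent.
\end{lemma}

\begin{proof}
If $N$ is generated by $n_1,\dots,n_r$, then $F^bN$ lies in the submodule generated by the $F^bn_j$. This gives the last assertion. Suppose that $M'\subset M$ and $M/M'$ are bounded. Then $F^aM\subset M'+N$ and $F^bM'\subset N'$ with $N,N'$ finitely generated, so $F^{a+b}M\subset N'+A\cdot F^bN$. The remaining assertions are immediate.
\end{proof}

Let $S$ be an integral, quasi-compact and separated scheme with function field $K$. The space $\RZ(S)$ consists of the valuation rings of $K$ having a center on $S$. It carries a sheaf $\sO$ whose stalk at $V$ is $V$. It is a spectral space, it is the inverse limit of the modifications $Y$ of $S$, and
\begin{equation}\label{limit}
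H^i(\RZ(S),\sO)=\varinjlim_Y H^i(Y,\sO_Y);
\end{equation}
see \cite{FK}. If $S$ is a variety, then $\RZ(S)$ is a limit of noetherian spaces of dimension $\dim S$, so its cohomological dimension is at most $\dim S$.

We will use the following \emph{cofinality criterion}: a directed family of modifications $Y_\lambda$ is cofinal if every $V\in\RZ(S)$ is the union of the local rings of its centers on the $Y_\lambda$. Indeed, for a given modification $Y$, the rational map $Y_\lambda\dashrightarrow Y$ is then defined at the center of $V$ for large $\lambda$, and one concludes by quasi-compactness.

Let $S$ be a variety and let $L/K$ be a finite extension. We write $\sO_L$ for the integral closure of $\sO$ in $L$, a sheaf on $\RZ(S)$. The valuation rings of $L$ above $V$ are localizations of the integral closure of $V$. By the criterion, the normalizations in $L$ of the modifications of $S$ are therefore cofinal among the proper $S$-models of $L$. Hence, for any such model $S'$,
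\begin{equation}\label{extension}
H^i(\RZ(S),\sO_L)=H^i(\RZ(S'),\sO).
\end{equation}

For a quasi-compact and quasi-separated scheme $S$, put $\bH(S)=R\Gamma_{\cdh}(S,\sO)$. The following facts are standard; see \cite[Section 2]{EHIK}, \cite{GK}, \cite{SV}.
\begin{itemize}
\item[(C1)] $\bH$ satisfies Nisnevich descent and takes finitely presented abstract blow-up squares to homotopy cartesian squares. It is \emph{finitary}: it takes cofiltered limits with affine transition maps to colimits. Moreover, $\bH(S)=\bH(S_{\rm red})$.
\item[(C2)] Henselian valuation rings form a conservative family of points of the cdh site of a scheme of finite type over $k$. In particular $\bH(V)=V$ for such a ring $V$. By passage to the limit, those of finite rank suffice.
\item[(C3)] The cdh site of a noetherian scheme of dimension $d$ has cohomological dimension at most $d$.
\end{itemize}
The henselization of a valuation ring is a valuation ring. Thus (C1) and (C2) give
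\begin{itemize}
\item[(C4)] $\bH(S)=R\Gamma(S,\sO)$ if all local rings of $S$ are valuation rings.
\end{itemize}

If $S$ is integral and separated and $a$ is a function on $S$, possibly zero, then
\begin{equation}\label{compare}
\varinjlim_Y\bH(Y/a)=R\Gamma(\RZ(S),\sO/\sqrt{a\sO}),
\end{equation}
where $Y$ runs over the modifications of $S$. To see this, form the left side for all quasi-compact open subsets of $\RZ(S)$. By (C1), this gives a bounded below sheaf of complexes. Its stalk at $V$ is $\bH(V/aV)$, which is $V/\sqrt{aV}$ by (C4).

We can now state the problem.

\begin{problem}
Let $X$ be a proper variety over $k$. Are the $k$-vector spaces $H^i(\RZ(X),\sO)$ and $H^i_{\cdh}(X,\sO)$ finite dimensional for all $i$?
\end{problem}

\section{Smooth varieties and actions of finite groups}

We first treat smooth varieties, then rings of invariants, and then prove Theorem \ref{main}.

\begin{lemma}\label{line}
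Let $V$ be a valuation ring with fraction field $K$, and let $\fY=\RZ(\A^1_V)$. For every $a\in V$,
\[
R\Gamma(\fY,\sO/\sqrt{a\sO})=(V/\sqrt{aV})[t].
\]
In particular, $R\Gamma(\fY,\sO)=V[t]$.
\end{lemma}

\begin{proof}
Since $V[t]$ is integrally closed, $H^0(\fY,\sO)=V[t]$. Let $Y$ be a modification of $\A^1_V$. Every local ring of $Y$ is dominated by a valuation ring $W$ of $K(t)$, and the residue field of $W$ has transcendence degree at most $1$ over that of $W\cap K$. So the fibers of $Y$ over $V$ have dimension at most $1$, and the same holds for its fibers over $\A^1_V$. Quasi-coherent sheaves on $Y$ therefore have no cohomology in degrees $\geq2$; see \cite[Limits of Schemes, Base change in top degree]{Stacks}. In the limit, this applies to $\sO$ and $\sqrt{a\sO}$ on $\fY$.

\emph{Step 1: $H^1(\fY,\sO)=0$ if $K$ is algebraically closed.}
Let $\Sigma$ be a finite set of functions $u=(t-\alpha)/\beta$, with $\alpha\in K$ and $\beta\in K^\times$. Let $Y_\Sigma\subset\A^1_V\times(\PP^1)^\Sigma$ be the closure of their graph.

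We claim that the $Y_\Sigma$ are cofinal. Let $W\in\fY$ have valuation $w$, and let $R\subset W$ be the union of the local rings of its centers. The local ring $R$ is dominated by $W$. It contains $W\cap K$, and it contains every $u^{\pm1}$ that lies in $W$. Let $g=c\prod(t-\alpha_j)^{n_j}\in W$, where the $\alpha_j$ are distinct and $w(t-\alpha_1)$ is maximal. For $j\neq1$ and $u=(t-\alpha_1)/(\alpha_1-\alpha_j)$ we have
\[
t-\alpha_j=(\alpha_1-\alpha_j)(1+u)=(t-\alpha_1)(1+u^{-1}).
\]
If $w(u)>0$, then $1+u\in R^\times$. Otherwise $1+u^{-1}\in R^\times$, by maximality. Up to a unit of $R$, the element $g$ is thus of the form $c'(t-\alpha_1)^m$. This is either a constant or a power of some $(t-\alpha_1)/\beta$. Hence $g\in R$, and the claim follows from the cofinality criterion.

We show $H^1(Y_\Sigma,\sO)=0$ by induction on $\Sigma$, starting from $Y_\emptyset=\A^1_V$. Consider $f:Y_{\Sigma\cup\{u\}}\to Y_\Sigma$. Its source is closed in $\PP^1\times Y_\Sigma$, so $R^1f_*\sO=0$. It suffices to show that $Q=f_*\sO/\sO$ has no $H^1$.

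Suppose that the residue field of $y\in Y_\Sigma$ is transcendental over that of its image in $\Spec V$. Then some $v\in\Sigma\cup\{t\}$ has transcendental residue at $y$. The local ring of $y$ dominates the Gauss valuation ring of $K(v)=K(t)$, so it equals that ring, and $Q_y=0$. It follows that the support of any finite type subsheaf of $Q$ is quasi-finite and proper over $\A^1_V$, hence affine. Since $Q$ is the filtered union of these subsheaves, $H^1(Q)=0$.

\emph{Step 2: the general case.}
Let $a\neq0$, and let $(I,\sI)$ be either $(aV,a\sO)$ or $(\sqrt{aV},\sqrt{a\sO})$. We claim that
\begin{equation}\label{sections}
H^0(\fY,\sO/\sI)=(V/I)[t].
\end{equation}
We may assume that $a$ is not a unit. Extend $V$ to a valuation ring $\bar V$ of an algebraic closure of $K$, and define $\bar\fY,\bar I,\bar\sI$ accordingly. Since $\sqrt{a\bar V}=\bigcup_n a^{1/n}\bar V$, we have $\bar\sI=\bar I\sO$ in both cases. Step 1 then gives \eqref{sections} over $\bar V$.

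The map $\bar\fY\to\fY$ is surjective, because the extensions of a valuation to a normal field extension are conjugate. It induces injections on the stalks of $\sO/\sI$. A section $s$ of $\sO/\sI$ is therefore determined by its image $\bar P\in(\bar V/\bar I)[t]$. Represent the germ of $s$ at the Gauss valuation by $g/h$, where $g,h\in V[t]$ and some coefficient of $h$ is a unit. Then $g=h\bar P$ in $(\bar V/\bar I)[t]$. The map $V/I\to\bar V/\bar I$ is faithfully flat, so $g=hP$ for some $P\in(V/I)[t]$. As $h$ is not a zero divisor in $(\bar V/\bar I)[t]$, we get $P=\bar P$. This proves \eqref{sections}.

The case $\sI=a\sO$ shows that $H^1(\fY,\sO)$ is a torsion-free $V$-module. It is also a torsion module, since every modification is an isomorphism over $\A^1_K$. Hence it vanishes. It follows that $\sO/\sqrt{a\sO}$ has no higher cohomology, and the other case of \eqref{sections} completes the proof.
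\end{proof}

\begin{proposition}\label{smooth}
For normal varieties, $R\Gamma(\RZ(-),\sO)$ and $\bH$ commute with \'etale base change. For a smooth variety $X$, both are equal to $R\Gamma(X,\sO)$.
\end{proposition}

\begin{proof}
Let $A\to B$ be an \'etale map of normal domains of finite type over $k$. If $V$ is a valuation ring over $A$, the local rings of the \'etale $V$-algebra $V\otimes_AB$ are valuation rings. By the cofinality criterion, the base changes of the normal modifications of $\Spec A$ are cofinal among the modifications of $\Spec B$. Flat base change and \eqref{limit} give the first assertion for $\RZ$. The map $\bH(S)\otimes_AB\to\bH(S\times_AB)$ is a map of finitary cdh sheaves on $A$-schemes. It is an isomorphism on valuation rings by (C4), and hence for $S=\Spec A$ by (C2).

The second assertion is Zariski local, so we may now assume that $X=\A^n_k$. We use induction on $n$. Put $S=\A^{n-1}_k$, and let $q:\RZ(\A^1_S)\to\RZ(S)$ be the restriction map. The stalk of $Rq_*\sO$ at $V$ is $R\Gamma(\RZ(\A^1_V),\sO)$. Thus $Rq_*\sO=\sO[t]$ by Lemma \ref{line}. Cohomology on a spectral space commutes with direct sums, which gives the assertion for $\RZ$.

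For $\bH$, it suffices to show that $\bH(S)[t]\to\bH(\A^1_S)$ is an isomorphism. By (C2), we may replace $S$ by a valuation ring $V$ of finite rank, and we use induction on the rank. The case of a field is (C4). Otherwise let $\fp$ be the prime of height one, and choose $0\neq a\in\fp$. A modification of $\A^1_V$ is an isomorphism after inverting $a$. It is finitely presented, being flat and of finite type over a valuation ring. Take the colimit of the resulting abstract blow-up squares. By \eqref{compare} and Lemma \ref{line}, we obtain an exact triangle
\[
\bH(\A^1_V)\to V[t]\oplus\bH(\A^1_{V/\fp})\to(V/\fp)[t]\to\bH(\A^1_V)[1].
\]
By induction $\bH(\A^1_{V/\fp})=(V/\fp)[t]$, and so $\bH(\A^1_V)=V[t]$.
\end{proof}

Let $C=\langle\sigma\rangle$ be a group of order $p$, and put $\tr=\sum_j\sigma^j=(\sigma-1)^{p-1}$. The cohomology of an $\F_p[C]$-module $M$ is that of the complex
\begin{equation}\label{periodic}
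M\xrightarrow{\sigma-1}M\xrightarrow{\ \tr\ }M\xrightarrow{\sigma-1}M\to\cdots.
\end{equation}
The next lemma is the source of the uniformity in Theorem \ref{main}: its exponent does not depend on the ring. The structure of the symmetric power used in the proof is a special case of \cite{AF}.

\begin{lemma}\label{tate}
Let $C$ act on a ring $R$, and let $\fa$ be the ideal generated by $(\sigma-1)R$. Then $F^2$ annihilates $H^s(C,\fa)$ for all $s>0$.
\end{lemma}

\begin{proof}
Put $N(x)=\prod_j\sigma^jx$. The mixed terms in the expansion of $N(x+y)$ are permuted freely by $C$, so $N$ induces a ring homomorphism $R\to R^C/\tr R$. It is $\sigma$-invariant, and hence kills $\fa$. For $x\in\fa$ we can thus write $N(x)=\tr r$, and then
\begin{equation}\label{norm}
N(x)^p=\tr\bigl(N(x)^{p-1}r\bigr)\in\tr\fa.
\end{equation}
If $x\in\fa$ is invariant, then $x^{p^2}=N(x)^p$. This proves the lemma for even $s$.

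For odd $s$, let $C$ permute the variables of $P=\F_p[x_0,\dots,x_{p-1}]$ cyclically. Write $P_j$ for the part of degree $j$, and put $D=P_p/(\tr x_0)P_{p-1}$. The monomials of degrees $p-1$ and $p$ are permuted freely, with the exception of $N(x_0)$. Hence $H^1(C,D)=H^1(C,P_p)$ is one-dimensional, spanned by the class of $N(x_0)$. Setting all variables equal to $1$ defines an equivariant map $D\to\F_p$, which is thus injective on $H^1$. The element $x_0^p-N(x_0)$ of $D$ has trace zero and maps to zero. It therefore lies in $(\sigma-1)D$.

Now let $x\in\fa$ satisfy $\tr x=0$. Substituting $x_j=\sigma^jx$, we find $y\in\fa$ with $x^p=N(x)+(\sigma-1)y$. By \eqref{norm},
\[
x^{p^2}=N(x)^p+(\sigma-1)y^p\in(\sigma-1)\fa. \qedhere
\]
\end{proof}

\begin{proposition}\label{invariants}
Let $A$ be a noetherian ring, and let $\sR$ be a sheaf of $A$-algebras on a site of finite cohomological dimension. Let a finite group $G$ act on $\sR$ by $A$-algebra automorphisms. If $H^i(\sR)$ is bounded for all $i$, then so is $H^i(\sR^G)$.
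\end{proposition}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$. Averaging over $G/P$ exhibits $\sR^G$ as a direct summand of $\sR^P$, compatibly with $F$. Using a composition series of $P$, we reduce to $G=C$.

Let $d$ bound the cohomological dimension. Let $\fa\subset\sR$ be the sheaf of ideals generated by the image of $\sigma-1$, and put $\sB=\sR/\fa$. For $\sM=\fa,\sR,\sB$, let $E^n(\sM)$ be the hypercohomology of the complex \eqref{periodic}. There are two first quadrant spectral sequences of $F$-modules,
\begin{align}
H^r(C,H^s(\sM))&\Rightarrow E^{r+s}(\sM),\label{ss1}\\
H^r(\sH^s(C,\sM))&\Rightarrow E^{r+s}(\sM).\label{ss2}
\end{align}
We use Lemma \ref{serre} without further mention. By \eqref{ss1}, all $E^n(\sR)$ are bounded. Lemma \ref{tate} shows, after sheafification, that $F^2$ kills the rows $s>0$ of \eqref{ss2} for $\sM=\fa$. Consequently the edge maps
\begin{equation}\label{edge}
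H^n(\fa^C)\to E^n(\fa)
\end{equation}
have nilpotent kernel and cokernel. In particular, $E^{d+1}(\fa)$ is nilpotent. The exact sequence
\[
E^d(\sR)\to E^d(\sB)\to E^{d+1}(\fa)
\]
shows that $E^d(\sB)$ is bounded.

The group $C$ acts trivially on $\sB$, so for $\sB$ all differentials in \eqref{periodic} vanish. Thus $E^d(\sB)=\bigoplus_{s=0}^dH^s(\sB)$, and every $H^s(\sB)$ is bounded. Hence every $H^s(\fa)$ is bounded. By \eqref{ss1}, so is every $E^n(\fa)$, and by \eqref{edge}, so is every $H^n(\fa^C)$.

Finally, $\sR^C/\fa^C$ is a subsheaf of $\sB$ whose cokernel embeds in $\sH^1(C,\fa)$, and is therefore killed by $F^2$. So $\sR^C/\fa^C$ has bounded cohomology, and the proposition follows.
\end{proof}

To apply this in the cdh topology, we need to compare a quotient with the sheaf of invariants.

\begin{lemma}\label{quotient}
Let a finite group $G$ act on a quasi-projective variety $Y'$, with quotient $f:Y'\to Y$. On the cdh site of $Y$ we have $R^if_*\sO=0$ for $i>0$. The map $\sO\to(f_*\sO)^G$ is injective, and its cokernel is annihilated by a power of $F$.
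\end{lemma}

\begin{proof}
Let $V$ be a henselian valuation ring of finite rank, with fraction field $K$. We first show that $\bH(S)$ is concentrated in degree $0$ for every finite $V$-scheme $S$. We use induction on the rank, and we may assume that $S$ is reduced. The case of rank zero is (C4). Otherwise choose $a\neq0$ in the prime $\fp$ of height one. Let $V_j$ be the integral closures of $V$ in the residue fields of $S_K$. They are valuation rings, since $V$ is henselian. The map $\coprod\Spec V_j\to S$ is a limit of finite, finitely presented maps that are isomorphisms over $K=V[1/a]$. By (C1) and (C4), there is an exact triangle
\[
\bH(S)\to\bH(S/a)\oplus\prod_jV_j\to\prod_jV_j/\sqrt{aV_j}\to\bH(S)[1].
\]
The second map is surjective in degree $0$, and $(S/a)_{\rm red}$ is finite over $V/\fp$. This proves the claim, and with it the first assertion.

Now let $V$ map to $Y$, and put $S=Y'\times_Y\Spec V$ and $R=H^0(\bH(S))$. Choose an extension $\bar V$ of $V$ to an algebraic closure $\bar K$, and a lift $s:\Spec\bar V\to S$. By (C2), elements of $R$ are determined by their values at geometric points. Since $G$ acts transitively on the geometric fibers of $f$, the map $s^*:R^G\to\bar V$ is injective. For the same reason its image is fixed by $\operatorname{Aut}(\bar K/K)$, and so is purely inseparable over $K$.

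This image lies in a residue field of $S_K$. Choose a power $q$ of $p$ that bounds the degrees of all fibers of $f$. Then $(s^*r)^q\in K\cap\bar V=V$ for every $r\in R^G$, and so $r^q\in V$. As $V\to R$ is injective and $q$ does not depend on $V$, the lemma follows.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

We prove the following relative statement.

\begin{theorem}\label{relative}
Let $A$ be a $k$-algebra of finite type, and let $Y$ be a proper $A$-scheme. Then the $F$-modules $H^i_{\cdh}(Y,\sO)$ are bounded over $A$. If $Y$ is integral, so are the $F$-modules $H^i(\RZ(Y),\sO)$.
\end{theorem}

We use de Jong's theorem \cite[Theorem 7.3]{deJong} in the following form. For a variety $Y$ over an algebraically closed field, with function field $K$, there is an alteration $Y'\to Y$ with $Y'$ smooth and quasi-projective. Moreover, there is a finite group $G$ of $Y$-automorphisms of $Y'$ such that $L^G/K$ is purely inseparable, where $L$ is the function field of $Y'$.

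If $Y$ is a normal variety over $k$, such data exist for the components of $Y_{k'}$, for some finite extension $k'/k$. By Proposition \ref{smooth}, either cohomology of $Y$ embeds in that of $Y_{k'}$. When $Y$ is normal, we may therefore assume that the data exist for $Y$.

\begin{proof}[Proof of Theorem \ref{relative} for the Riemann--Zariski space]
We may assume that $Y$ is normal. By \eqref{extension} and Proposition \ref{smooth},
\[
H^i(\RZ(Y),\sO_L)=H^i(Y',\sO),
\]
which is a finitely generated $A$-module. By Proposition \ref{invariants}, the sheaf $(\sO_L)^G=\sO_{L^G}$ has bounded cohomology. The inclusion $\sO\subset\sO_{L^G}$ has cokernel killed by a power of $F$, since $L^G/K$ is finite and purely inseparable. The assertion follows from Lemma \ref{serre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative} for the cdh topology]
We use induction on $\dim Y$. By the long exact sequences of abstract blow-up squares and the induction hypothesis, we may assume that $Y$ is integral, and the assertion for $Y$ is equivalent to the assertion for any modification of $Y$. In particular, we may assume that $Y$ is normal.

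Let $f:Y'\to Y'/G$ be the quotient map. By Lemma \ref{quotient} and Proposition \ref{smooth},
\[
H^i_{\cdh}(Y'/G,f_*\sO)=H^i_{\cdh}(Y',\sO)=H^i(Y',\sO)
\]
is finitely generated. Proposition \ref{invariants} applies because of (C3). Together with Lemma \ref{quotient}, it shows that $H^i_{\cdh}(Y'/G,\sO)$ is bounded.

Let $Y_1$ be the normalization of $Y$ in $L^G$. Then $Y'/G$ is a modification of $Y_1$, so $H^i_{\cdh}(Y_1,\sO)$ is bounded. Some power of the absolute Frobenius of $Y$ factors as $Y\to Y_1\to Y$. Thus, for some $m$, the map $F^m$ on $H^i_{\cdh}(Y,\sO)$ is a map of $F$-modules into $H^i_{\cdh}(Y_1,\sO)$ followed by a $p^m$-linear map. A $p^m$-linear map sends a finitely generated module into a finitely generated module. Hence $H^i_{\cdh}(Y,\sO)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (b) is the case $A=k$ of Theorem \ref{relative}; only finitely many degrees $i$ occur.

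For (a), let $Q(X)$ be the cone of $R\Gamma(X,\sO)\to\bH(X)$. It has cohomology in finitely many degrees, and we must show that this cohomology is nilpotent. By Mayer--Vietoris, we may assume that $X=\Spec A$. Theorem \ref{relative} with $Y=X$ shows that the cohomology of $Q(X)$ is bounded. The functor $S\mapsto\varinjlim_FR\Gamma(S,\sO)$ satisfies h-descent \cite[Theorem 4.1]{BS}, so it agrees with its cdh sheafification. Hence $\varinjlim_FQ(X)=0$, and Lemma \ref{serre} completes the proof.
\end{proof}

\begin{remark}
The analogue of Theorem \ref{main}(a) for the h-topology is false, even for the affine line. Indeed, $H^0_{\rm h}(\A^1_k,\sO)=k[t^{1/p^\infty}]$, and no power of $F$ maps this ring into $k[t]$.
\end{remark}

\section{Applications to finiteness and to Frobenius exponents}

We first record what Theorem \ref{main} says about the finiteness problem.

\begin{corollary}\label{fitting}
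Let $X$ be a proper variety over $k$, and let $H$ be $H^i_{\cdh}(X,\sO)$ or $H^i(\RZ(X),\sO)$. For all large $e$,
\[
H=F^eH\oplus\ker F^e,
\]
where $F^eH$ is finite dimensional and $F$ acts bijectively on it. In particular, $H$ is finite dimensional if and only if the kernel of $F$ on $H$ is.
\end{corollary}

\begin{proof}
Since $k$ is perfect, the $F^eH$ are subspaces. They form a decreasing sequence, and by Theorem \ref{main} they are eventually finite dimensional. So the sequence stabilizes, and $F$ is surjective, hence bijective, on its stable value. This gives the decomposition. Finally, $\ker F^e$ has a filtration of length $e$ whose graded pieces embed semilinearly in $\ker F$.
\end{proof}

By \eqref{limit}, this has a consequence for ordinary varieties. Every function field over $k$ has an exponent $e$ with the following property. If $Y$ is any proper model and $x\in H^i(Y,\sO_Y)$ is killed by some power of $F$, then $F^ex$ vanishes on a modification of $Y$.

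In low degrees one does not need Frobenius.

\begin{proposition}\label{degreeone}
If $X$ is a proper variety over $k$, then $H^i(\RZ(X),\sO)$ is finite dimensional for $i\leq1$.
\end{proposition}

\begin{proof}
We may assume that $X$ is normal. By the Leray spectral sequence, it suffices to show that $M=H^1(\RZ(\Spec A),\sO)$ is finitely generated for every affine open subset $\Spec A$ of $X$. By \cite[Theorem 4.1]{deJong}, there is a smooth alteration of $\Spec A$ whose function field $L$ is separable over that of $X$. By \eqref{extension} and Proposition \ref{smooth}, the cohomology of $\sO_L$ is finitely generated.

Choose $b\in L$, integral over $A$, whose trace $a\in A$ is nonzero. Multiplication by $a$ on $\sO$ factors through $\sO_L$, so $aM$ is finitely generated. The kernel of $a$ on $M$ is a quotient of $H^0(\sO/a\sO)$. This embeds in $H^0(\sO_L/a\sO_L)$, which is finitely generated.
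\end{proof}

Our last application concerns ideals. For a power $q$ of $p$, let $I^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $I$. The exact complex in the proof goes back to Lipman and Teissier \cite{LT}; see \cite{MMRS} for its use with powers of ideals and with cdh-type covers.

\begin{theorem}\label{BS}
Let $A$ be a $k$-algebra of finite type. There is a power $q$ of $p$, depending only on $A$, with the following property. Let $J\subset A$ be an ideal generated by $n\geq1$ elements, let $m\geq1$, and let $x\in A$. If
\[
x^N\in J^{(n+m-1)N+1}
\]
for some $N\geq1$, then $x^q\in(J^m)^{[q]}$.
\end{theorem}

\begin{proof}
Write $J=(f_1,\dots,f_n)$ and $r=n+m-1$. Let $P=\F_p[T_1,\dots,T_n]$, and let $L_\bullet$ be the minimal graded free resolution of $P/(T_1,\dots,T_n)^m$. It has length $n$, with $L_0=P$, and $L_j$ is generated in degree $m+j-1\leq r$ for $j\geq1$. We view $A$ as a $P$-algebra through $T_j\mapsto f_j$.

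On the cdh site of $\Spec A$, define a subcomplex $\mathcal K$ of $L_\bullet\otimes_P\sO$ by replacing the copy of $\sO$ belonging to a generator of degree $\delta$ with $J^{r-\delta}\sqrt{J\sO}$. We check that $\mathcal K$ is exact on each valuation ring $V$. If $JV=0$, all its terms vanish. Suppose that $JV=gV\neq0$. Then the stalk is isomorphic to $L_\bullet\otimes_P\sqrt{gV}$, where $T_j$ now acts as $f_j/g$. This is exact because the $f_j/g$ generate the unit ideal.

The hypothesis implies that $x$ is a global section of $\mathcal K_0=J^r\sqrt{J\sO}$. Hence the class of $x$ in $H^0(L_\bullet\otimes_PA)=A/J^m$ maps to zero in $H^0(L_\bullet\otimes_P\bH(A))$. It therefore comes from $H^{-1}(L_\bullet\otimes_PQ)$, where $Q$ is the cone of $A\to\bH(A)$.

The cohomology of $Q$ lies in degrees $-1,\dots,d$, where $d=\dim A$. By Theorem \ref{main}(a), it is killed by some $F^e$. Let $L^{(j)}_\bullet$ be the pullback of $L_\bullet$ by the $j$-th power of Frobenius. The canonical filtration of $Q$ induces a filtration of length at most $d+2$ on the cohomology of $L^{(j)}_\bullet\otimes_PQ$. The map
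\[
F^e:H^{-1}(L^{(j)}_\bullet\otimes_PQ)\to H^{-1}(L^{(j+e)}_\bullet\otimes_PQ)
\]
is zero on the graded pieces, so a composite of $d+2$ such maps is zero. With $q=p^{e(d+2)}$, the class of $x^q$ in $A/(J^m)^{[q]}$ thus vanishes.
\end{proof}

\begin{remark}
The point of Theorem \ref{BS} is that $q$ does not depend on $N$. For reduced $A$ and a fixed $N$, an exponent independent of $J$ follows from Huneke's uniform Brian\c con--Skoda theorem \cite{Huneke}.
\end{remark}

\begin{remark}
Let $X$ be a proper variety, and let $B^1$ be the cokernel of $F:\sO\to\sO$ on $\RZ(X)$. The kernel of $F$ on $H^i(\RZ(X),\sO)$ is a quotient of $H^{i-1}(\RZ(X),B^1)$. By Corollary \ref{fitting}, finite dimensionality of the latter group would settle the finiteness problem for $\RZ(X)$ in degree $i$. Our method gives no information about it, since $F$ acts as zero on $B^1$.
\end{remark}

\end{document}
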